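# Exact entanglement rates of the quantized Lorenz system

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Lorenz equations can be represented by three bosonic modes with a cubic Hamiltonian. We determine how fast this Hamiltonian entangles any one mode with the other two, for the classical parameters and for every choice of the mode. Let $\lambda_3$ be the negative Lyapunov exponent of the attractor. The rate is $|\lambda_3|$ if one quadrature of the mode is a pure position variable, and $2|\lambda_3|$ otherwise. This holds for the Schmidt spectrum of every state in the basin of the attractor, and for the von Neumann entropy of every such state with compact support and finite mean photon number. The Lyapunov spectrum and the Kaplan–Yorke dimension are therefore determined by the reduced state of a single mode. The generic rate exceeds the largest rate allowed by the quadratic approximation by exactly $41/3$. No semiclassical limit is taken.

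## 1. Representation of the Lorenz system by three quantized modes

The Lorenz system [1] is $\dot x=F(x)$, where

$$F=\big(\sigma(x_2-x_1),\ rx_1-x_2-x_1x_3,\ x_1x_2-bx_3\big),\qquad \sigma=10,\ r=28,\ b=8/3. \tag{1}$$

Its divergence is $-\gamma$, with $\gamma=41/3$. The flow $\Phi_t$ exists for all real $t$, because $|x\cdot F|\le C|x|^2$. We denote the attractor by $\Lambda$, its basin by $B$, and its Lyapunov exponents by $\lambda_1>0=\lambda_2>\lambda_3$. Put $\lambda=|\lambda_3|=\lambda_1+\gamma$.

With $P=-i\nabla$, the Hamiltonian $H=\frac12(F\cdot P+P\cdot F)$ generates the unitary evolution

$$\psi_t=U_t\psi_0=e^{\gamma t/2}\,\psi_0\circ\Phi_{-t}. \tag{2}$$

This construction goes back to Koopman [2], and the exponential growth of momenta under such Hamiltonians was discussed in [3]. Bogdanov and Bogdanova [4] interpreted (2) as the dynamics of three field modes. They computed the Lyapunov exponents numerically from the direction of $\nabla\psi_t$ along a classical trajectory. We shall obtain the exponents from the entanglement of the quantum state itself.

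A *mode* $A$ is a pair of quadratures

$$Q_j=\alpha_j\cdot x+\beta_j\cdot P,\qquad \alpha_j,\beta_j\in\mathbb R^3,\qquad [Q_1,Q_2]=i. \tag{3}$$

It defines a tensor factor of $L^2(\mathbb R^3)$, a reduced state $\rho_A(t)$, and an entropy $S_A(t)=-\operatorname{Tr}\rho_A\ln\rho_A$. Set

$$d_A=\dim\operatorname{span}(\beta_1,\beta_2)\in\{1,2\}.$$

The original modes $(x_j,P_j)$ have $d_A=1$. A generic mode has $d_A=2$. An example is the beam-splitter output $Q_1=(x_1-P_2)/\sqrt2$, $Q_2=(P_1+x_2)/\sqrt2$.

For quadratic Hamiltonians, the growth rate of $S_A$ is a sum of Lyapunov exponents. This was observed by Asplund and Berenstein [5], proved for Gaussian states by Bianchi, Hackl and Yokomizo [6], and extended to non-Gaussian states by De Palma and Hackl [7]. For nonlinear systems those results describe only an intermediate regime. The entanglement of classical densities was introduced by Lakshminarayan [8]. Prosen [9] related its growth to instability and nonlinearity by numerical and heuristic arguments.

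Let $\Sigma_t(R)$ be the sum of the $\lfloor R\rfloor$ largest eigenvalues of $\rho_A(t)$.

**Theorem.** *Let $A$ be any mode, and let $\psi_0$ be a unit vector vanishing outside $B$. For every $\varepsilon_0>0$, as $t\to\infty$,*

$$\Sigma_t\big(e^{(d_A\lambda-\varepsilon_0)t}\big)\to0,\qquad \Sigma_t\big(e^{(d_A\lambda+\varepsilon_0)t}\big)\to1. \tag{4}$$

*If in addition $\psi_0\in H^1(\mathbb R^3)$ has compact support, then*

$$\lim_{t\to\infty}S_A(t)/t=d_A|\lambda_3|. \tag{5}$$

The state $\psi_t$ consists of exponentially many sheets of thickness about $e^{-\lambda t}$. Interference between them could lower the entanglement, and the main task is to exclude this. Section 2 proves that the momentum direction turns nondegenerately on the attractor. Section 3 compares this direction on different sheets. Section 4 deduces a bound on the purity by one integration by parts.

## 2. Position and momentum pictures of the attractor

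We use the following known properties of (1).

**(L1)** The compact set $\Lambda$ contains the origin and equals $\bigcap_{t\ge0}\Phi_t\mathcal N$ for a trapping neighbourhood $\mathcal N$. It has a continuous invariant dominated splitting $E^s\oplus E^{cu}$. The line $E^s$ is uniformly contracted. The plane $E^{cu}$ contains $F$, and its area is uniformly expanded [10, 11].

**(L2)** On $\mathcal N$, the line field $E^s$ extends continuously and is tangent to an invariant $C^1$ foliation with uniformly contracted leaves. There is also an invariant centre-unstable cone field [12].

**(L3)** There is an ergodic probability measure $\mu$ with support $\Lambda$, for which Lebesgue almost every point of $B$ is generic. Its exponents are the $\lambda_j$. Its conditional measures on unstable curves are equivalent to length. Those on centre-unstable discs, which are unstable curves swept by the flow, are equivalent to area [13, 14].

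**(L4)** Every $C^1$ curve in $\Lambda$ transversal to $E^s\oplus\mathbb RF$ meets the stable manifold $W^s(0)$. Indeed, Tucker's return map [10], taken modulo stable leaves, is an eventually expanding interval map whose discontinuities lie in $W^s(0)$. The images of an interval cannot grow forever, so one of them meets a discontinuity.

Let $e^s$ be a unit vector in $E^s$, and let $n$ be a unit normal to $E^{cu}$. The direction $n$ is the momentum direction plotted in [4]. The canonical equations are

$$\dot x=F(x),\qquad \dot\xi=-DF(x)^T\xi. \tag{6}$$

They preserve the condition $\xi\parallel n(x)$ on $\Lambda$.

**Lemma 1.** *Let $q(\tau)$ be a branch of the unstable manifold of the origin, and let $\eta(\tau)\parallel n(q(\tau))$ be a nonzero momentum solving (6). For nonzero $\alpha,\beta\in\mathbb R^3$, the function $\alpha\cdot q$ is not constant and $\beta\cdot\eta$ is not identically zero.*

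*Proof.* The eigenvalues of $DF(0)$ are $a$, $-b$ and $-\kappa$, where $a=(\sqrt{1201}-11)/2$ and $\kappa=a+11$. The unstable eigenvector is $(1,\vartheta,0)$, with $\vartheta=1+a/\sigma$. Hence $n(0)\parallel(-\vartheta,1,0)$.

Put $e=q_2-\vartheta q_1$ and $\zeta=\eta_3/\eta_2$. As $\tau\to-\infty$, the functions $q_3,e,\zeta$ tend to zero, and (6) gives

$$\dot q_3=-bq_3+q_1q_2,\qquad \dot e=-\kappa e-q_1q_3,\qquad \dot\zeta=-(\kappa-b+o(1))\zeta+q_1.$$

Since $q_1\sim\text{const}\cdot\exp(a\tau)$, it follows that

$$q_3\sim\frac{\vartheta q_1^2}{2a+b},\qquad e\sim-\frac{q_1q_3}{3a+\kappa},\qquad \zeta\sim\frac{q_1}{a+\kappa-b}.$$

The functions $q_1,q_3,e$ have different orders, so they are linearly independent. As $q\to0$, this proves the first claim.

The relation $\eta\cdot\dot q=0$ gives

$$\frac{\eta_1+\vartheta\eta_2}{\eta_2}=-\frac{\dot e+\zeta\dot q_3}{\dot q_1}=q_3\left(\frac3{3a+\kappa}-\frac2{a+\kappa-b}+o(1)\right).$$

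The constant in brackets is nonzero, because $\kappa-3a-3b=3-2a\ne0$. Thus $\eta_2$, $\eta_3$ and $\eta_1+\vartheta\eta_2$ also have different orders and are linearly independent. ∎

Fix a mode $A$. If $d_A=1$, a symplectic change of its two quadratures lets us assume $Q_1=\alpha\cdot x$ and $Q_2=\alpha_2\cdot x+\beta\cdot P$, with $\alpha\cdot\beta=1$. Define the linear map

$$\Theta(x,\xi)=\begin{cases}(\alpha\cdot x,\ \beta\cdot\xi),&d_A=1,\\ (\beta_1\cdot\xi,\ \beta_2\cdot\xi),&d_A=2.\end{cases}$$

Write the linearization of (6) in the variables $Z=(\delta x,\delta\xi/|\xi|)$. Its coefficients are smooth functions of $(x,\xi/|\xi|)$. The matrix is block triangular, with diagonal blocks $DF$ and $-DF^T-\frac{d}{d\tau}\ln|\xi|$. Along a $\mu$-typical orbit with $\xi\parallel n$, the exponents of the two blocks are

$$\lambda_1,\ 0,\ -\lambda\qquad\text{and}\qquad 0,\ -\lambda,\ -\lambda-\lambda_1. \tag{7}$$

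The top exponent is simple. Let $Z^u$ be its unit Oseledets vector, and define

$$Z_F=(F,-DF^T\xi/|\xi|),\qquad J(Z)=|\det(\Theta Z_F,\Theta Z)|.$$

**Lemma 2.** *For every mode, $J(Z^u)>0$ at $\mu$-almost every point.*

*Proof.* Suppose not. With $Z^u$ transported by the linearized flow, the determinant is analytic along orbits. By Fubini's theorem and ergodicity, it vanishes identically on almost every orbit.

Consider (6) in the variables $(x,\ \xi/|\xi|,\ \ln|\xi|\bmod1)$. Lift $\mu$ by taking $\xi/|\xi|=\pm n$ with equal weights, and the last variable uniform. The unstable manifold theorem [15] gives a short $C^1$ unstable curve $(x(u),\xi(u))$ through a typical point.

By (7), its projection $x(u)$ is an unstable curve of (1). It lies in $\Lambda$ and is transversal to $E^s\oplus\mathbb RF$. The distant backward images of the plane $\xi(u)^\perp$ stay in the centre-unstable cones, so $\xi(u)\parallel n(x(u))$. By (L3), almost every point of the curve is typical, and the tangent there is proportional to $Z^u$.

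Let $(x(u,\tau),\xi(u,\tau))$ be the solution of (6) starting on this curve. The $C^1$ map

$$(u,\tau)\mapsto\Theta(x(u,\tau),\xi(u,\tau)) \tag{8}$$

then has zero Jacobian everywhere, so its image has zero area. We show that this image contains an open set.

By (L4), the curve crosses $W^s(0)$ at some $u_0$. The crossing is transversal, since $TW^s(0)=E^s\oplus\mathbb RF$ there. For $u$ slightly larger than $u_0$, the orbit passes near the origin and leaves along a separatrix $q$. In Hartman–Grobman coordinates there is a continuous exit time $T(u)\to\infty$ as $u\downarrow u_0$.

Put $R(u)=|\xi(u,T(u))|$. Uniform contraction of $E^s$ gives $R(u)\to\infty$. Continuity of $n$ gives

$$x(u,T(u)+\tau)\to q(\tau),\qquad \xi(u,T(u)+\tau)/R(u)\to\eta(\tau),$$

uniformly for bounded $\tau$.

Use the target coordinates $(\Theta_1,\pm\Theta_2)$ if $d_A=1$, and $(\Theta_2/\Theta_1,\pm\Theta_1)$ if $d_A=2$. By Lemma 1 and analyticity, we can choose the sign and an interval $[\tau_1,\tau_2]$ such that, as $u\downarrow u_0$:

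- the first coordinate converges to a strictly monotone function of $\tau$;
- the second coordinate tends uniformly to $+\infty$.

Take $u_1$ close to $u_0$, and then $u_2$ much closer. On $[u_2,u_1]\times[\tau_1,\tau_2]$, the values of the first coordinate on the sides $\tau=\tau_1,\tau_2$ are separated by an open interval. So are the values of the second coordinate on the sides $u=u_1,u_2$. By the Poincaré–Miranda theorem the image contains an open rectangle, which is a contradiction. ∎

To pass from $\mu$ to volume, let $W_y$ be the stable arc of a small fixed length centred at $y\in\Lambda$. Choose $y$ with law $\mu$, and then $x$ uniformly on $W_y$. Denote the law of $x$ by $\nu$.

**Lemma 3.** *We have $\nu\ll\mathrm{Leb}$. There is a point $y_0\in\Lambda$ with $F(y_0)\ne0$ and an open neighbourhood $O$ of it, covered by the arcs $W_y$, such that $\mathrm{Leb}|_O\ll\nu$.*

*Proof.* By (L2), a union of stable plaques of zero volume meets every centre-unstable disc in zero area. By (L3), it is $\mu$-null. Fubini's theorem now gives $\nu\ll\mathrm{Leb}$.

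The set where the density of $\nu$ vanishes meets $W_y$ in zero length for $\mu$-almost every $y$. By (L3), this holds for area-almost every $y$ in the disc through a typical $y_0$. The arcs through that disc cover a neighbourhood of $y_0$, and Fubini's theorem applies again. ∎

The next lemma is a version of Hopf's argument. It says that almost no mass remains at momenta exponentially smaller than $e^{\lambda t}$. Let $M_\ell$ be convolution with a fixed smooth probability density on the unit ball, rescaled to radius $\ell$.

**Lemma 4.** *If $\psi_0\in L^2(O)$, $\varepsilon>0$ and $\ell=e^{-(\lambda-\varepsilon)t}$, then $\|M_\ell\psi_t\|\to0$.*

*Proof.* Put $g_t=M_\ell^*M_\ell\psi_t$, so that $\|\nabla g_t\|\le C/\ell$. It suffices to show that every weak limit point $G$ of $U_t^*g_t$ vanishes on $O$.

Almost every stable plaque contains a generic point. On such a plaque, $t^{-1}\ln|D\Phi_te^s|\to-\lambda$ uniformly. In a foliation chart, consider the plaques on which $|D\Phi_te^s|\le e^{-(\lambda-\varepsilon/2)t}$ for all $t\ge t_0$. On their union, $e^s\cdot\nabla U_t^*g_t$ has $L^2$ norm $O(e^{-\varepsilon t/2})$. Apply the Poincaré inequality on plaques and let $t_0\to\infty$. We find that $G$ is constant on almost every plaque. The same holds for $U_jG$, $j=1,2,\dots$

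For $c>0$, the set $E=\{|G|>c\}$ has finite volume. For $\mu$-almost every $y$, it contains almost all or almost none of $W_y$. The same alternative occurs for $\Phi_jE$ and $W_{\Phi_jy}$. Invariance of $\mu$ therefore gives $\nu(\Phi_jE)=\nu(E)$.

The volume of $\Phi_jE$ tends to zero. By Lemma 3, $\nu(E)=0$, and $E\cap O$ has zero volume. ∎

## 3. Hamilton–Jacobi description of the sheets

Shrink $O$ so that $F\neq0$ on $\overline O$ and there is a first integral $I$, holomorphic near $\overline O$ and real on it, with $\nabla I(y_0)=n(y_0)$. We may assume that its level surfaces are tangent to the centre-unstable cones. Define

$$I_\tau=I\circ\Phi_{-\tau},\qquad \xi_\tau=\nabla I_\tau.$$

The function $I_\tau$ solves the Hamilton–Jacobi equation $\partial_\tau I_\tau+F\cdot\nabla I_\tau=0$. Its gradient solves (6) along orbits and satisfies $\xi_\tau\cdot F=0$. We call its local level surfaces *sheets*.

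If $x\in O\cap W_y$, then for some $c>0$

$$|\Phi_\tau x-\Phi_\tau y|+\operatorname{dist}\Big(\frac{\xi_\tau}{|\xi_\tau|}(\Phi_\tau x),\ \pm n(\Phi_\tau y)\Big)\le Ce^{-c\tau}. \tag{9}$$

The first term is bounded by (L2). For the second, domination halves the distance between two planes in the cone within a fixed time, while the difference of base points adds an exponentially small error.

Fix a unit vector $\psi_0\in C_c^\infty(O)$ and a small $\varepsilon>0$, and put

$$K=e^{\varepsilon t}.$$

Constants $C$ may change from line to line, but they never depend on $\varepsilon$ or $t$. Inequalities are asserted for $t$ large, depending on $\varepsilon$.

Call $x\in\operatorname{supp}\psi_0$ *good* if, for all $0\le\tau'\le\tau\le t$,

$$\begin{gathered}\|D\Phi_{\tau-\tau'}(\Phi_{\tau'}x)\|\le Ke^{\lambda_1(\tau-\tau')},\qquad \|D\Phi_{\tau-\tau'}(\Phi_{\tau'}x)^{-1}\|\le Ke^{\lambda(\tau-\tau')},\\ |\xi_\tau(\Phi_\tau x)|\ge K^{-1}e^{\lambda\tau}.\end{gathered} \tag{10}$$

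Every generic $x\in\operatorname{supp}\psi_0$ is good for all large $t$. Indeed, subadditivity bounds the logarithm of the first norm by

$$L^{-1}\int_{\tau'}^\tau\ln\|D\Phi_L(\Phi_sx)\|\,ds+C_L.$$

For a large fixed $L$, genericity makes this at most $(\lambda_1+\varepsilon/2)(\tau-\tau')+o(t)$. The inverse is treated in the same way. The last bound holds because $\xi_\tau\cdot D\Phi_\tau e^s$ is a nonzero constant along the orbit.

Let $\mathcal T_\tau(s)$ be the set of points $\Phi_\tau x$, $x\in\mathbb C^3$, whose orbit stays within distance $s$ of some good orbit during $[0,\tau]$. Real points of $\mathcal T_\tau(K^{-5})$ are called *admissible*.

Along an orbit ending in $\mathcal T_\tau(K^{-4})$, the matrix $DF$ differs from that on the good orbit by $O(K^{-4})$. By Duhamel's formula and Gronwall's inequality, the propagators in (10) change by at most $CtK^{-2}$ times the respective exponentials. Hence (10) holds up to time $\tau$ with $2K$ in place of $K$, and $\xi_\tau$ has relative error $O(t/K)$.

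Near a given point, order the coordinates so that $|\xi_3|\ge|\xi|/3$. Write $y=(\bar y,y_3)$ and define

$$p_i=-\xi_i/\xi_3,\qquad Y_i=\partial_i+p_i\partial_3\qquad(i=1,2).$$

Thus $p$ is the slope of the sheets, and the fields $Y_i$ are tangent to them. Differentiating $\xi\cdot Y_i=0$ and using the symmetry of $D^2I_\tau$ gives

$$Y_i\xi=-\xi_3\nabla p_i. \tag{11}$$

**Lemma 5.** *There is $\delta=K^{-C}$ with the following property. The sheet through any $y\in\mathcal T_\tau(s)$, $s\le2K^{-5}$, contains a holomorphic graph $y_3=g(\bar y)$ over the complex ball of radius $\delta$ about $\bar y$. This graph lies in $\mathcal T_\tau(s+K^{-5})$. The derivatives of $g$ up to order three are at most $K^C$ on the half ball. For $V$ tangent to the sheet at $y$, and $0\le\tau'\le\tau$,*

$$|D\Phi_{-\tau'}V|\le K^C|V|,\qquad |(V\cdot\nabla)\xi_\tau|\le K^C|V||\xi_\tau|,\qquad |Dp|\le K^C. \tag{12}$$

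*Proof.* Let $X_\tau$ be the push-forward of the vector field $\nabla I\times F$ by $\Phi_\tau$. At $\Phi_\tau x$ we have

$$F\times X_\tau=e^{-\gamma\tau}\,(F(x)\cdot F(x))\,\xi_\tau.$$

On $\mathcal T_\tau(K^{-4})$, it follows that

$$|X_\tau|\le K^Ce^{\lambda_1\tau},\qquad |F\times X_\tau|\ge K^{-C}e^{\lambda_1\tau}. \tag{13}$$

Every tangent vector can therefore be written as

$$V=c_1F+c_2e^{-\lambda_1\tau}X_\tau,\qquad |c_1|+|c_2|\le K^C|V|. \tag{14}$$

Pulling this back gives the first bound in (12), throughout $\mathcal T_\tau(K^{-4})$.

Solve $\nabla g=p(\bar y,g)$ along rays from $\bar y$. While the solution remains in the tube around the same good orbit, $p$ is bounded and all backward images move at speed at most $K^C$. The solution thus continues to radius $\delta=K^{-C}$ within the stated tube, and it depends holomorphically on the endpoint. On this graph, $|\xi_\tau|\le2|\xi_\tau(y)|$. Cauchy's estimates and (11) give the remaining bounds. ∎

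The next lemma compares points on *different* sheets. The segment between them need not lie in the domain of $p$, so the mean value theorem does not apply.

**Lemma 6.** *Let $y$ and $y'=y+v$ be admissible at time $\tau\in[t/2,t]$, with $|v|\le\delta/4$. Put $m=p(y')-p(y)$. Then*

$$|m|+|(Y_jp)(y')-(Y_jp)(y)|\le K^C(|v|+e^{-\lambda t}). \tag{15}$$

*Moreover, for every $N$ there is $N'$, independent of $\varepsilon$, such that for $\tau=t$ and sufficiently small $\varepsilon$,*

$$|m-Dp(y)v|\le K^{-N}|v|\qquad\text{if }\ e^{-\lambda t}\le|v|\le K^{-N'}. \tag{16}$$

*Proof.* By (9) and continuity of $n$, one ordering of the coordinates serves for both points. Let $g,g'$ be their graphs, and put $h=g'-g$ on the ball of radius $\delta/2$ about $\bar y'$. We have $|h|<1$ and $|h(\bar y')|\le C|v|$.

The two graphs are level surfaces of the same holomorphic submersion. Hence $h$ is either identically zero or has no zeros. In the second case we apply Harnack's inequality to $-\ln|h|$, a device familiar from holomorphic motions [16]. With $L=1-\ln|h(\bar y')|$, it gives $|h|\le C|h(\bar y')|$ on a ball of radius $\delta/(CL)$. By Cauchy's estimates,

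$$|D^jh(\bar y')|\le C(L/\delta)^j|h(\bar y')|\le K^C(|v|+e^{-\lambda t}),\qquad j=1,2.$$

On a sheet, $p=\nabla g$ and $Y_jp=\partial_j\nabla g$. Together with Lemma 5, this proves (15).

For (16), multiply $I$ by a constant so that $\xi=\xi_t(y)=(-p(y),1)$. Put $\xi'=(-p(y'),1)$. For $V$ tangent to the sheet at $y$, consider the symplectic product

$$\Omega(V)=((V\cdot\nabla)\xi_t)\cdot v-(\xi'-\xi)\cdot V.$$

By (11), $\Omega(Y_i)=m_i-\nabla p_i\cdot v$. By (14), it suffices to estimate $\Omega$ on $F$ and on $e^{-\lambda_1t}X_t$.

We have $(F\cdot\nabla)\xi_t=-DF^T\xi_t$ and $\xi'\cdot F(y')=0$. Therefore

$$\Omega(F)=(\xi'-\xi)\cdot DF(y)v+O(|v|^2)=O(K^C|v|^2).$$

For $V=e^{-\lambda_1t}X_t$, run (6) backwards for a time $T\le t/2$ with $e^{CT}|v|\le1$. Mark the transported objects by a minus sign. This map is symplectic, and its second derivatives on the segment from $(y,\xi)$ to $(y',\xi')$ are $O(e^{CT})$. Since $\xi_-\cdot V_-=0$, we get

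$$\Omega(V)=((V_-\cdot\nabla)\xi_{t-T})\cdot v_--\xi'_-\cdot V_-+O(K^Ce^{CT}|v|^2).$$

By (10) and (13),

$$|V_-|\le K^Ce^{-\lambda_1T},\qquad |\xi_-|+|\xi'_-|\le K^Ce^{-\lambda T},\qquad |v_-|\le K^Ce^{\lambda T}|v|.$$

At time $t-T$, apply (12) to the first term. In the second term, bound the angle between the two sheets by (15). The factors $e^{\pm\lambda T}$ cancel, and

$$|\Omega(V)|\le K^C\big(e^{-\lambda_1T}+e^{CT}|v|\big)|v|.$$

Take $T$ to be a sufficiently large constant multiple of $\varepsilon t$, and then take $N'$ large. ∎

Regard $\Theta_j(y,\xi_t(y))$ as functions of $y$, and define their normalized Jacobian on the sheet:

$$\Delta_t=\frac{\det(\xi_t,\nabla\Theta_1,\nabla\Theta_2)}{(\xi_t\cdot\xi_t)^{(1+d_A)/2}}.$$

For $d_A=1$, put $\hat\alpha_i=\alpha\cdot Y_i$. Since $\xi_t=\xi_3\,Y_1\times Y_2$, formula (11) gives, at real points,

$$|\Delta_t|\le\begin{cases}|\det(\hat\alpha,\ Dp\,\beta)|,&d_A=1,\\ |\det(Dp\,\beta_1,\ Dp\,\beta_2)|,&d_A=2.\end{cases} \tag{17}$$

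**Lemma 7.** *The volume of $\{x\in\operatorname{supp}\psi_0:\ |\Delta_t(\Phi_tx)|<2/K\}$ tends to zero.*

*Proof.* Take a typical pair $(y,x)$ from the definition of $\nu$, with $x\in\operatorname{supp}\psi_0$. Along the orbit of $x$, the vector

$$Z_\tau=\big(X_\tau,\ (X_\tau\cdot\nabla)\xi_\tau/|\xi_\tau|\big)$$

solves the linearized canonical system. Bounds (12) and (13) hold eventually for every $\varepsilon$, so $|Z_\tau|=e^{\lambda_1\tau+o(\tau)}$.

Let $T=\varepsilon't$, with $\varepsilon'>0$ small and fixed. By (9), the propagators over $[t-T,t]$ along the orbits of $x$ and $y$ differ by $o(1)$. By (7) and Oseledets' theorem, the latter sends any unit vector to a multiple of $Z^u(\Phi_ty)$ plus a vector of norm at most $e^{o(t)}$. Since $Z_\tau$ grows by the factor $e^{\lambda_1T+o(t)}$ on this interval, its direction approaches that of $Z^u(\Phi_ty)$. Hence

$$J(Z_t/|Z_t|)-J(Z^u(\Phi_ty))\to0.$$

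The second term has a distribution independent of $t$, with no atom at zero by Lemma 2. Also

$$|\Delta_t|=J(Z_t)/|F\times X_t|\ge C^{-1}J(Z_t/|Z_t|).$$

The set in the lemma thus has $\nu$-measure tending to zero, and Lemma 3 completes the proof. ∎

## 4. Calculation of the entanglement rate

We first remove the exceptional part of the state. For $y=\Phi_tx$, put

$$\chi_1(y)=\Big(1-K^5\inf_{x'\ \mathrm{good}}\ \max_{0\le\tau\le t}|\Phi_\tau x-\Phi_\tau x'|\Big)_+,\qquad \chi_2(y)=\min\{1,(K|\Delta_t(y)|-1)_+\},$$

and $\tilde\psi=\chi_1\chi_2\psi_t$. This function is Lipschitz and is supported on admissible points with $|\Delta_t|\ge1/K$. It satisfies

$$\|\tilde\psi-\psi_t\|\to0,\qquad \|Y_i\tilde\psi\|\le K^C,\qquad \|\nabla\tilde\psi\|\le K^Ce^{\lambda t}. \tag{18}$$

The first statement follows from Lemma 7, since almost every point is eventually good. The derivatives of $\psi_t$ and $\chi_1$ are bounded by (10) and (12). For $\chi_2$, note that $\Delta_t$ is holomorphic and at most $K^C$ on $\mathcal T_t(2K^{-5})$. Around each admissible point, this set contains a sheet of radius $\delta$ and a ball of radius $K^{-C}e^{-\lambda t}$. Cauchy's estimates give both derivative bounds.

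By (12) and (17), on the support of $\tilde\psi$,

$$|\det(\hat\alpha,Dp\,\beta)|\ge K^{-1}\quad(d_A=1),\qquad |Dp\,(w_1\beta_1+w_2\beta_2)|\ge K^{-C}|w|\quad(d_A=2). \tag{19}$$

Fix $N$ larger than the exponents in (19), and take $N'$ from Lemma 6. A smooth partition of unity writes $\tilde\psi$ as a sum of at most $K^C$ pieces $\varphi$, each with $\|\varphi\|\le1$ and with support of diameter at most $K^{-N'}$. On each piece we use one ordering of the coordinates. The derivative bounds in (18) hold for every piece, with a larger $C$.

Put $\ell=Ke^{-\lambda t}$ and $\varphi^\sharp=\varphi-M_\ell\varphi$.

**Lemma 8.** *The reduced operator $\rho^\sharp$ of $\varphi^\sharp$ on the mode $A$ satisfies*

$$\operatorname{Tr}(\rho^\sharp)^2\le K^Ce^{-d_A\lambda t}. \tag{20}$$

*Proof.* We use the standard formula [17]

$$\operatorname{Tr}(\rho^\sharp)^2=\frac1{2\pi}\int_{\mathbb R^2}|\Gamma(w)|^2dw,\qquad \Gamma(w)=\langle\varphi^\sharp,e^{i(w_1Q_1+w_2Q_2)}\varphi^\sharp\rangle. \tag{21}$$

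Put $v_0=w_1\beta_1+w_2\beta_2$ and $k=w_1\alpha_1+w_2\alpha_2$, and write $f^v(y)=f(y+v)$. Up to a constant phase, the operator in (21) sends $\varphi$ to $e^{ik\cdot y}\varphi^{v_0}$. Define

$$\mathcal B_0(v)=\int e^{ik\cdot y}\,\bar\varphi\,\varphi^v\,dy,\qquad \mathcal B_j(v)=\int e^{ik\cdot y}\,\bar\varphi\,(\partial_j\varphi)^v\,dy\quad(j=1,2,3).$$

The function $\varphi^\sharp$ is an average of differences $\varphi-\varphi^z$ with $|z|\le\ell$, and each difference is an integral of a derivative. Hence

$$|\Gamma(w)|\le4\sup_{|v-v_0|\le2\ell}|\mathcal B_0(v)|,\qquad |\Gamma(w)|\le C\ell\sup_{|v-v_0|\le2\ell}\ \max_{j\ge1}|\mathcal B_j(v)|. \tag{22}$$

All these integrals vanish unless $|v|\le K^{-N'}$. Thus we may assume $|w|\le C$ when $d_A=2$, and $|w_2|\le C$ when $d_A=1$.

Put $m=p^v-p$. For any function $f$,

$$Y_i(f^v)=(Y_if)^v-m_i(\partial_3f)^v. \tag{23}$$

Now let $f=(f_1,f_2)$ be smooth near $\operatorname{supp}\varphi\cap\operatorname{supp}\varphi^v$, and let $\|f\|_Y$ be the supremum of $|f|+|Y_1f|+|Y_2f|$ on that set. Integrate the divergence of $\sum_if_ie^{ik\cdot y}\bar\varphi\varphi^vY_i$. Using (18), (23) and $|\operatorname{div}Y_i|=|\partial_3p_i|\le K^C$, we obtain

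$$\left|\int e^{ik\cdot y}\bar\varphi\Big[(f\cdot m)(\partial_3\varphi)^v-i\sum_jf_j\,(k\cdot Y_j)\,\varphi^v\Big]dy\right|\le K^C\|f\|_Y. \tag{24}$$

Here $k\cdot Y_j=O(1)$ if $d_A=2$, and $k\cdot Y_j=w_1\hat\alpha_j+O(1)$ if $d_A=1$. The $O(1)$ terms can be absorbed in the right side.

*Large displacements.* Let $|v_0|\ge K^{C_1}\ell$, with $C_1$ a sufficiently large constant. By (12), (15) and (23),

$$|m|+|Y_jm|\le K^C|v|.$$

By (16) and (19),

$$|\det(\hat\alpha,m)|\ge K^{-C}|v|\quad(d_A=1),\qquad |m|\ge K^{-C}|v|\quad(d_A=2).$$

Let $\omega$ be one of the functions $1,p_1^v,p_2^v$, and let $\perp$ denote rotation by a right angle in $\mathbb R^2$. Choose

$$f=\frac{\omega\,\hat\alpha^\perp}{\hat\alpha^\perp\cdot m}\quad(d_A=1),\qquad f=\frac{\omega\,m}{|m|^2}\quad(d_A=2).$$

Then $f\cdot m=\omega$ and $\|f\|_Y\le K^C/|v|$. In the first case also $f\cdot\hat\alpha=0$. Since $\partial_j=Y_j-p_j\partial_3$ for $j=1,2$, formula (24) gives

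$$|\mathcal B_j(v)|\le K^C/|v|,\qquad j=1,2,3. \tag{25}$$

For $d_A=1$ we also take $f=m^\perp/(m^\perp\cdot\hat\alpha)$. Then $f\cdot m=0$, $f\cdot\hat\alpha=1$ and $\|f\|_Y\le K^C$. Therefore

$$|w_1|\,|\mathcal B_0(v)|\le K^C. \tag{26}$$

*Small displacements.* Let $|v_0|<K^{C_1}\ell$. We always have $|\mathcal B_0|\le1$. If $d_A=1$, then (19) gives $|\hat\alpha|\ge K^{-C}$, and we take $f=\hat\alpha/|\hat\alpha|^2$. By (15) and (18), $\sup|m|\cdot\|\partial_3\varphi\|\le K^C$. So (24) again gives (26).

Substituting these estimates in (22), we get

$$|\Gamma(w)|\le\frac{K^C}{1+|w_1|+|w_2|/\ell}\quad(d_A=1),\qquad |\Gamma(w)|\le\frac{K^C}{1+|w|/\ell}\quad(d_A=2).$$

Integrate the squares over $|w_2|\le C$ and $|w|\le C$, respectively. The result is at most $K^C\ell^{d_A}\ln(1/\ell)$, which proves (20). ∎

**Proof of the Theorem.** First let $\psi_0\in C_c^\infty(O)$. By (18) and Lemma 4, the sum of the pieces $\varphi^\sharp$ differs from $\psi_t$ by $o(1)$ in norm.

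Let $\Pi$ be a projector of rank at most $R$ on the mode $A$. For each piece,

$$\|\Pi\varphi^\sharp\|^2=\operatorname{Tr}\Pi\rho^\sharp\le\big(R\operatorname{Tr}(\rho^\sharp)^2\big)^{1/2}.$$

Summing over the pieces and maximizing over $\Pi$ gives

$$\Sigma_t(R)^{1/2}\le K^C\big(Re^{-d_A\lambda t}\big)^{1/4}+o(1).$$

Choosing $\varepsilon$ small compared with $\varepsilon_0$ proves the first limit in (4).

For the second limit, take the oscillator $sQ_1^2+s^{-1}Q_2^2$, with $s=e^{\lambda t}$ if $d_A=1$ and $s=1$ if $d_A=2$. Its eigenvalues on the mode $A$ are $1,3,5,\dots$ The support of $\tilde\psi$ is uniformly bounded, so by (18) its expectation in $\tilde\psi$ is at most $K^Ce^{d_A\lambda t}$. By Markov's inequality, the first $e^{(d_A\lambda+\varepsilon_0)t}$ levels carry all but $o(1)$ of the norm.

Next we pass to general states. The first limit says that $\sup_\Pi\|\Pi U_t\psi_0\|\to0$ over projectors of the stated rank. The second says that the distance from $U_t\psi_0$ to vectors of the stated Schmidt rank tends to zero. When required for all $\varepsilon_0$, each condition defines a closed linear subspace of initial vectors, invariant under every $U_\tau$.

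Since $\mu(O)>0$, almost every orbit in $B$ enters $O$. The vectors $U_{-\tau}\psi$, with $\psi\in C_c^\infty(O)$, therefore span a dense subspace of $L^2(B)$. This proves (4).

Finally we prove (5). Every eigenvalue of $\rho_A$ beyond the first $\lfloor R\rfloor$ is at most $1/R$, so

$$S_A(t)\ge(1-\Sigma_t(R))\ln R. \tag{27}$$

This gives the lower bound.

Forward Lorenz orbits of a compact set are uniformly bounded. For compactly supported $\psi_0\in H^1$, formula (2) therefore bounds the mean photon number of $A$ by $E_t=Ce^{Ct}$. A one-mode state with mean photon number $E$ has entropy at most $1+\ln(1+E)$. Split the spectrum at $R=e^{(d_A\lambda+\varepsilon_0)t}$, with tail weight $\theta_t\to0$. Then

$$S_A(t)\le\ln2+\ln R+\theta_t\big[1+\ln(1+E_t/\theta_t)\big]=\ln R+o(t).$$

Letting $\varepsilon_0\to0$ proves (5). ∎

The theorem has three direct consequences.

First, let $h$ be the entanglement rate of any one of the three original modes. Then

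$$\lambda_3=-h,\qquad \lambda_1=h-\frac{41}3,\qquad d_{KY}=2+\frac{\lambda_1}{|\lambda_3|}=3-\frac{41}{3h}.$$

Second, by (4), the Schmidt rank needed to approximate $\psi_t$ with any fixed fidelity in $(0,1)$ is $e^{(d_A\lambda+o(1))t}$. This does not depend on the bases used in the two subsystems. No fixed Gaussian change of modes brings the exponent below $\lambda$.

Third, let $\psi_0$ be an arbitrary unit vector, such as the vacuum or a coherent state. Apply (4) to its part in $B$. The triangle inequality and (27) give

$$\liminf_{t\to\infty}\frac{S_A(t)}t\ge d_A\lambda\int_B|\psi_0|^2dx.$$

We can now compare (5) with the quadratic theory [6, 7]. The linearization of (6) about a typical orbit of the attractor, with $\xi=0$, has exponents $\pm\lambda,\pm\lambda_1,0,0$. The corresponding quadratic Hamiltonian entangles one mode at a rate of at most $\lambda+\lambda_1$. The exact generic rate is

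$$2\lambda=(\lambda+\lambda_1)+\frac{41}3.$$

With the values $\lambda_1\approx0.904$ and $\lambda_3\approx-14.571$ reported in [4], the quadratic bound is about $15.5$. The exact rates are about $14.6$ for the original modes and $29.1$ for a generic mode.

## 5. Conclusions

The long-time entanglement rate of the quantized Lorenz system has been found for every splitting into one mode and two modes. It takes only the values $|\lambda_3|$ and $2|\lambda_3|$, and it does not depend on the initial state in the basin.

The momentum picture of the attractor determines which value occurs. The nondegeneracy required for all modes at once follows from an explicit expansion along the separatrix of the origin.

The Lyapunov exponents, obtained in [4] as averages along classical trajectories, are fixed by the spectrum of a one-mode density matrix. The same exponent gives the sharp exponential growth of the rank of any low-rank approximation of the state.

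The proof rests on the established properties (L1)–(L4). Corresponding properties are not available for the Rössler attractor, and no claim is made for that system.
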